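\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Ad}{\mathbf A}
\newcommand{\tO}{\widetilde O}
\newcommand{\tH}{\widetilde H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}

\title[Fourier-Mukai numbers over an arbitrary field]
{Fourier-Mukai numbers of twisted K3 surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Fourier-Mukai partners of any twisted K3 surface over any
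field, and evaluate the count by local invariants and class numbers.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Mukai [Mu] and Orlov [Or] showed that the derived category of a complex
projective K3 surface $X$ is controlled by the Hodge structure on its
transcendental lattice. From this, Hosono, Lian, Oguiso and Yau
[HLOY, Theorem 2.3] obtained the number of Fourier-Mukai (FM) partners of $X$:
\begin{equation}\label{eq:HLOY}
|FM(X)|=\sum_{j=1}^m |O(S_j)\backslash O(A_{S_j})/G| .
\end{equation}
Here $S_1,\dots,S_m$ form the genus of $S=NS(X)$, $A_{S_j}$ is the
discriminant form, and $G$ comes from the Hodge isometries of the
transcendental lattice.

Several extensions are known. Over $\C$, Ma [Ma1] counted the twisted
partners of a twisted K3 surface which has an untwisted partner, and gave
an upper bound in general. Over an algebraically closed field of odd
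characteristic, Lieblich and Olsson [LO1] proved that $FM(X)$ is finite,
and trivial for supersingular $X$. Over such fields there are also counts
for ordinary surfaces [Sr], [ST] and for twisted supersingular surfaces
[Br1]. Derived equivalence over non-closed fields is studied in [HT] and
[LO2], but we know of no counting formula there.

In this note we count the partners of an arbitrary twisted K3 surface
$(X,\alpha)$ over an arbitrary field $k$ (Counting Formula 2.2). The field
may be imperfect or of characteristic $2$, the surface may be supersingular,
and the characteristic may divide the order of $\alpha$. The formula reads
$$
|FM^{tw}(X,\alpha)|=\sum_{x\in I^\circ/G}|F_x/G_x| .
$$
Here $I^\circ$ is a set of isotropic elements in the discriminant form of
the Galois invariant Mukai lattice, and $F_x$ is a set of lattice classes.
Two features are absent from the formula of [Ma1]: a spinor norm condition
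in $F_x$, which makes the count exact for every $\alpha$, and a root
condition in $I^\circ$, which matters only over non-closed fields.
Twisted partners are counted modulo $\Br(k)$. No such convention is needed
for untwisted ones: \emph{formula \eqref{eq:HLOY} holds over every field},
with $S$ the Galois invariant part of the geometric Picard lattice.

The finite group $G$ records the action of autoequivalences on the
discriminant form. In characteristic $0$ it is given by Galois equivariant
Hodge isometries (Appendix B). In positive characteristic we do not prove
a corresponding cohomological characterization of $G$.

We use two earlier ideas. One is Ma's correspondence between twisted
partners and isotropic vectors [Ma2]. The other is the lifting of
equivalences to characteristic $0$, due to Lieblich and Olsson [LO1,2] and
extended to twisted surfaces in [Br2], [BY]. A supersingular surface cannot
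be lifted with all its line bundles. We get around this by showing that two
stably equivalent isotropic vectors are already stably equivalent in a
sublattice of rank at most $9$ (Theorem 1.4), which is small enough to lift.
The proof of the Counting Formula therefore needs no crystalline Torelli
theorem. The lattice theory is stated in \S1 and proved in Appendix A. It
builds on Nikulin [Ni] and Miranda--Morrison [MM].

There are three applications. Let $\rho=\rk\Pic(X)$.

First, if $\rho\ne2$, then $FM(X)$ is an elementary abelian $2$-group,
described by local invariants and $G$ (Corollary 2.4).

Second, if $\rho=2$, the double cosets are evaluated by class numbers of
quadratic orders, for all discriminants (Theorem 3.1, Corollary 3.2).
Prime discriminants over $\C$ are treated in [HLOY, Theorem 3.3]. For
complex elliptic surfaces see [St], [MS].

Third, Mukai's theorem that $\rho\ge12$ implies $FM(X)=\{X\}$ holds over
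every field for surfaces which are not supersingular, but it fails for a
supersingular surface with $\rho=20$ (Theorem 4.1).

\section{Stable equivalence classes of isotropic vectors}

Lattices are even and non-degenerate, and $q(a)=(a,a)/2$. For a lattice
$L$ we write $A_L=L^*/L$, $L_p=L\otimes\Z_p$ and $\widehat L=\prod_pL_p$.
The genus of $L$ is $\mathcal G(L)$, and $\tO(L)$ is the kernel of
$O(L)\to O(A_L)$. The ring of finite ad\`eles is $\Ad$, and $\omega(n)$ is
the number of primes dividing $n$.

Let $\theta=(\det,\text{spinor norm})$, normalized on reflections by
$\theta(s_a)=(-1,-q(a))$. A superscript $+$ denotes isometries of positive
spinor norm. These are the ones which preserve the orientation of maximal
positive definite real subspaces.

\begin{definition}
The \emph{class set} of $L$ is
$\mathcal C(L)=O^+(L_\Q)\backslash O(L_\Ad)/\tO(\widehat L)$.
\end{definition}

By [Ni, Theorem 1.9.5] we have $O(\widehat L)/\tO(\widehat L)=O(A_L)$, so
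this group acts on $\mathcal C(L)$ from the right. Suppose that $L$ is
hyperbolic, i.e.\ of signature $(1,\rk L-1)$. Sending $u$ to
$u\widehat L\cap L_\Q$ identifies $\mathcal C(L)$ with the set of
isomorphism classes of lattices $M\in\mathcal G(L)$ equipped with a
positive cone and an isometry $A_L\cong A_M$. Hence, for a group $H$ mapping
to $O(A_L)$,
\begin{equation}\label{eq:cosets}
|\mathcal C(L)/H|=\sum_{M\in\mathcal G(L)}|O^+(M)\backslash O(A_M)/H| .
\end{equation}

Put $\Delta_p=\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2$ and
$\nu(a,b)=1+(a,b)+q(a)q(b)$. Let $\Sigma_p(L)\subset\Delta_p$ be generated
by those of the elements
\begin{equation}\label{eq:gens}
(-1,-q(a)),\qquad (1,\nu(a,b))\qquad(a,b\in L_p)
\end{equation}
whose second entry is a unit. If $L_p$ has a unimodular summand of rank
$2$, then $q$ represents all units, and $\Sigma_p(L)=\Delta_p$. For odd
$p$, the index $[\Delta_p:\Sigma_p(L)]$ is $4$, $2$ or $1$ according as the
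form on $L/pL$ has rank $0$, $1$ or more. The group $\Sigma_2(L)$ is read
off from $q$ modulo $8$. Following [MM], we define
$$
E(L)=\frac{\prod_p\{\pm1\}\times\Ad^\times/(\Ad^\times)^2}
{(\{\pm1\}\times\Q_{>0})\cdot\prod_p\Sigma_p(L)}
=\Big(\bigoplus_p\Delta_p/\Sigma_p(L)\Big)\Big/\langle(-1,1)\rangle ,
$$
where $(-1,1)$ is embedded diagonally. This is a finite elementary abelian
$2$-group. The next proposition is essentially due to Miranda and Morrison.
We include a proof in Appendix A because we need the particular generators
\eqref{eq:gens}.

\begin{proposition}
We have $\theta(\tO(L_p))=\Sigma_p(L)$. If $L$ is indefinite of rank at
least $3$, then $\theta$ induces a bijection $\mathcal C(L)\to E(L)$, and
$O(A_L)$ acts by translations through a homomorphism
$\theta:O(A_L)\to E(L)$.
\end{proposition}

In rank one, the definition gives
$\mathcal C(\langle2n\rangle)=O(A_{\langle 2n\rangle})=\{\pm1\}^{\omega(n)}$.

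Now let $N$ be an oriented lattice of signature $(2,\rho)$, $\rho\ge1$,
containing a non-zero isotropic vector. Let $J(N)$ be the set of primitive
isotropic vectors of $N$. For $v\in J(N)$, write $(v,N)=d\Z$ with $d>0$.
Then $\xi=v/d$ is primitive in $N^*$. We call its class $x\in A_N$ the
\emph{type} of $v$. Let $J_x(N)$ be the set of vectors of type $x$, and
$I(N)$ the set of types which occur. Vectors in the same $\tO^+(N)$-orbit
are called \emph{stably equivalent}. They have the same type.

The lattice $S_v=v^\perp/\Z v$ is hyperbolic of rank $\rho$. It has a
positive cone determined by $v$ and the orientation of $N$. Since
$S_v^*=(N^*\cap\xi^\perp)/\Z\xi$, there is a canonical isometry
$A_{S_v}\cong x^\perp/\langle x\rangle$. For each $x\in I(N)$ fix one vector
of type $x$, and call its lattice $S_x$. Every $v\in J_x(N)$ then defines a
point $[S_v]\in\mathcal C(S_x)$. As $\Sigma_p(S_x)\subset\Sigma_p(N)$, we
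may set
$$
F_x=\{u\in\mathcal C(S_x)\mid \theta(u)\text{ is trivial in }E(N)\}.
$$

\begin{theorem}
The map $v\mapsto[S_v]$ induces a bijection
$\tO^+(N)\backslash J_x(N)\to F_x$. The stabilizer of $x$ in $O^+(N)$ acts
on $F_x$ through $O(x^\perp/\langle x\rangle)$. Moreover:
\begin{itemize}
\item[1)] If $\rho\ge3$, then $F_x$ is the kernel of the surjection
$E(S_x)\to E(N)$. A class $x\in A_N$ lies in $I(N)$ if and only if it is
represented by a primitive isotropic vector of $N_p^*$ for every $p$.
\item[2)] If $N=U\oplus S$, with $U$ the hyperbolic plane, then $I(N)$
consists of all isotropic $x\in A_S$. One can take for $S_x$ the
over-lattice of $S$ defined by $x$, and $F_x=\mathcal C(S_x)$.
\end{itemize}
\end{theorem}

\begin{theorem}
If $v,v'\in J(N)$ are stably equivalent, then there are a sublattice
$N_0\subset N$ of rank at most $9$ containing $v,v'$, and an element
$g\in\tO^+(N_0)$, such that $gv=v'$.
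\end{theorem}

Note that an element $g\in\tO(N_0)$, extended by the identity on
$N_0^\perp$, preserves every lattice containing $N_0$ and acts trivially on
its discriminant form. This is because $(g-1)N_0^*\subset N_0$. We denote
the extension by $g$ again.

\section{FM number of a twisted K3 surface}

Let $k$ be a field, $\bar k$ an algebraic closure, and
$\Gamma=\operatorname{Aut}(\bar k/k)$. A twisted K3 surface is a projective
K3 surface $X$ over $k$ with a class $\alpha\in\Br(X)$. We write
$\bar X=X_{\bar k}$, $\rho=\rk\Pic(X)$, and $D(X,\alpha)$ for the bounded
derived category of twisted coherent sheaves. Equivalences are exact and
linear over the base field. They have kernels [Or], [CS].

Let $FM(X)$ be the set of $k$-isomorphism classes of K3 surfaces $Y$ with
$D(Y)\cong D(X)$. Let $FM^{tw}(X,\alpha)$ be the set of twisted K3 surfaces
$(Y,\beta)$ with $D(Y,\beta)\cong D(X,\alpha)$, where $(Y,\beta)$ and
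$(Y',\beta')$ are identified if $f^*\beta'-\beta$ comes from $\Br(k)$ for
some $k$-isomorphism $f:Y\to Y'$.

Let $\bar N$ be the numerical Grothendieck group of $D(\bar X,\alpha)$ with
the form $-\chi$. It is an oriented even lattice of signature
$(2,\rk\Pic(\bar X))$; see [HS1], [BY, \S3]. The class $e$ of a point
satisfies $(e,u)=-\rk u$. The ranks are exactly the multiples of the order
of $\alpha$ on $\bar X$ [Li2, Theorem 4.2.2.3]. The determinant gives an
isometry $e^\perp/\Z e\cong\Pic(\bar X)$, because $\alpha$ splits on curves
and reduced norms over the $C_2$-field $\bar k(X)$ are surjective. We put
$$
N=\bar N^\Gamma .
$$
This lattice has signature $(2,\rho)$, its complement in $\bar N$ is
negative definite, and $S_e=\Pic(\bar X)^\Gamma$. If $\alpha=0$, then
$N=U\oplus S$ with $S=\Pic(\bar X)^\Gamma$.

Fix a prime $\ell\ne\operatorname{char}k$, and let $\tH$ be the direct sum
of $\bar N\otimes\Q_\ell$ and the complement of $\Pic(\bar X)$ in
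$H^2(\bar X,\Q_\ell(1))$. A twisted Mukai vector identifies $\tH$ with the
even cohomology of $\bar X$. An equivalence $\Phi$ over $\bar k$ induces an
isometry $\Phi^H$ of these spaces, compatibly with composition, Galois
conjugation and specialization.

We use the following results.
\begin{itemize}
\item[(a)] Over $\C$, the isometries induced by equivalences are exactly
the orientation preserving Hodge isometries of the integral twisted Mukai
lattices [HS1,2], [HMS], [Re]. In every characteristic, equivalences
preserve the orientation of $\bar N$ [Br2].
\item[(b)] Let $k=\bar k$ have positive characteristic. A K3 surface $X$, a
class in $H^2(X,\mu_n)$, and a saturated subgroup of $\Pic(X)$ of rank at
most $9$ containing an ample class lift together to a complete discrete
valuation ring of characteristic $0$ [Br2, \S7].
\item[(c)] An isomorphism between the generic fibres of two polarized
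smooth families of K3 surfaces over a discrete valuation ring extends to
the families [MaMu].
\item[(d)] $\operatorname{Aut}(\bar X)$ acts faithfully on
$H^2(\bar X,\Q_\ell)$ [Ke, Theorem 1.4].
\end{itemize}

\begin{definition}
1) Let $\mathcal A\subset O^+(N)$ be the group of isometries induced by the
autoequivalences $\Phi$ of $D(\bar X,\alpha)$ for which $\Phi^H$ commutes
with $\Gamma$. Let $G$ be its image in $O(A_N)$, and $G_x$ the stabilizer
of $x\in A_N$.

2) A vector $v\in J(N)$ is \emph{regular} if there is no $\delta\in\bar N$
with $\delta^2=-2$ whose orthogonal projection to $N_\Q$ lies in $\Q v$.
Let $J^\circ$ be the set of regular vectors, and $I^\circ$ the set of their
types.
\end{definition}

The shift functor gives $-1\in G$. Regularity depends only on the type.
Indeed, the projection of such a $\delta$ lies in $N^*$, so it is $m\xi$
with $m\in\Z$. If $\xi'\equiv\xi$ mod $N$ is isotropic, then
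$\delta+m(\xi'-\xi)\in\bar N$ has square $-2$ and projects to $m\xi'$.

The vector $e$ is regular, since no root of $\Pic(\bar X)$ is orthogonal
to an ample class. If $\Gamma$ acts trivially on $\Pic(\bar X)$, all
vectors are regular. In contrast, if $\alpha=0$ and $\Gamma$ exchanges the
standard generators $f_1,f_2$ of $\Pic(\bar X)=U(4)$, then
$\delta=(1,f_1,1)$ shows that $(2,f_1+f_2,2)$ is not regular.

\begin{theorem}[\bf The Counting Formula]
For every twisted K3 surface $(X,\alpha)$ over a field $k$,
$$
|FM^{tw}(X,\alpha)|=\sum_{x\in I^\circ/G}|F_x/G_x| .
$$
If $\rho\ge3$, the summand of $x$ equals
$$
\frac{|E(S_x)|}{|E(N)|\cdot|\theta(G_x)|}\,.
$$
If $\alpha=0$, it equals
$\sum_{M\in\mathcal G(S_x)}|O^+(M)\backslash O(A_M)/G_x|$, and the summand
of $x=0$ is
$$
|FM(X)|=\sum_{M\in\mathcal G(S)}|O(M)\backslash O(A_M)/G|,
\qquad S=\Pic(\bar X)^\Gamma .
$$
In both sums, the term of $M$ counts the partners with
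$\Pic(\bar Y)^\Gamma\cong M$.
\end{theorem}

In view of Theorem 1.3, Proposition 1.2 and \eqref{eq:cosets}, this is a
consequence of the next statement. Let $O_G^+(N)=\mathcal A\cdot\tO^+(N)$
be the inverse image of $G$ in $O^+(N)$.

\begin{theorem}
Sending an equivalence $\Phi:D(Y,\beta)\to D(X,\alpha)$ to $\Phi^H(e_Y)$
defines a bijection
$$
FM^{tw}(X,\alpha)\longrightarrow O_G^+(N)\backslash J^\circ .
$$
If $\alpha=0$, the orbits of type $0$ correspond bijectively to $FM(X)$.
\end{theorem}

The proof has six steps. Discrete valuation rings are replaced by finite
extensions whenever necessary. A \emph{standard} equivalence is one induced
by an isomorphism $f$ of surfaces together with an isomorphism of the
$\mathbf G_m$-gerbes. It preserves $e$, and acts on $e^\perp/e=H^2$ by $f_*$.

\step{0} Let $k=\bar k$ have positive characteristic. Represent $\alpha$ by
a $\mu_n$-gerbe, where $n$ is its order. All ranks are divisible by $n$, so
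determinants give a homomorphism $c_1:\bar N\to\Pic(X)$. Let
$V\subset\Pic(X)$ be a subgroup as in (b), and $\mathcal X/R$ the resulting
lift. Then every class in $c_1^{-1}(V)$ lifts to $\mathcal X$. Moreover,
simple twisted complexes on $\mathcal X/R$ without negative self-extensions
form a $\mathbf G_m$-gerbe over an algebraic space $\mathcal M$, which is
smooth over $R$ at every complex on $X$ with $c_1\in V$.

\begin{proof}
The Brauer group of the regular scheme $\mathcal X$ injects into that of
its generic fibre. So the lifted class has order $n$ on the geometric
generic fibre, which therefore carries a class of rank $n$. Subtracting a
class of rank $0$, we make its $c_1$ zero. This class, $e$, and classes of
rank $0$ with $c_1\in V$ specialize to generators of $c_1^{-1}(V)$.

The twisted category is a semiorthogonal component of the derived category
of a Brauer--Severi scheme over $\mathcal X$. By [Li1], $\mathcal M$ thus
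exists, and is quasi-separated and locally of finite type. For a simple
complex $P$, the trace $\operatorname{Ext}^2(P,P)\to H^2(\mathcal O_X)$ is
bijective by Serre duality. It sends the obstruction to extending a
deformation of $P$ to the obstruction for its determinant [LO3]. The latter
vanishes, since $\det P$ lifts to $\mathcal X$ and $H^1(\mathcal O_X)=0$.
\end{proof}

\step{1} For every $v\in J^\circ$ there is an equivalence
$\Phi:D(Y,\beta)\to D(X,\alpha)$ over $k$ with $\Phi^H(e_Y)=v$.

\begin{proof}
By Borel's density theorem, $\tO^+(N)e$ is Zariski dense in the isotropic
cone. It thus contains a regular $v''$ with $(v'',e)\ne0\ne(v'',v)$. The
case of non-zero rank provides a partner for $v''$, and on that partner $v$
has non-zero rank. Using the shift, we may therefore assume $r=\rk v>0$.

The hyperplanes $\delta^\perp$ with $\delta\in\Pic(\bar X)$ and
$-2r^4\le\delta^2<0$ are locally finite in the positive cone. Choose an
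ample $h\in\Pic(X)$ which lies only on those containing all of $\Pic(X)$.
Fix a twisted vector bundle $Q$ on $X$, and define stability by the
polynomials $\chi(Q,P(mh))$.

Let $P$ be a semistable sheaf on $\bar X$ of class $v$, with stable factors
of classes $v_i$ and ranks $r_i$. The class $u_i=v_i/r_i-v/r$ has rank $0$,
and $(c_1(u_i),h)=0=(u_i,[Q])$. So $u_i^2\le0$ by the Hodge index theorem.
Since $v_i^2\ge-2$,
$$
\sum r_iu_i^2=\sum v_i^2/r_i\ge-2r .
$$
The integral class $rr_ic_1(u_i)$ thus has square at least $-2r^4$, and so
it is orthogonal to $\Pic(X)$. It follows that $u_i\perp N$. If $u_i\ne0$,
then $v_i^2=r_i^2u_i^2<0$, so $v_i^2=-2$, contradicting regularity. Hence
$v_i\in\Q v$. As $v$ is primitive, $P$ is stable.

The class $v$ is $\Gamma$-invariant, so these sheaves form a
$\mathbf G_m$-gerbe over a moduli space $Y$ defined over $k$. Such moduli
spaces are projective, also in mixed characteristic, by [La, Theorem 1.1]
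applied to modules over an Azumaya algebra.

To see that $Y$ is a K3 surface, let $V\subset\Pic(\bar X)^\Gamma$ be the
saturation of $\langle h,c_1(v),c_1(Q)\rangle$. Here we choose the
$\mu_n$-gerbe on $\bar X$ as follows. A choice amounts to an untwisting of
the determinants of rank $n$, and may fail to be $\Gamma$-invariant. In
that case we take for $V$ the same saturation inside $\Pic(\bar X)$, which
still has rank at most $3$. If $\operatorname{char}k>0$, lift $\bar X$ with
$V$ by Step 0. The relative moduli space is proper, consists of stable
sheaves by openness of stability, and is smooth. So it suffices to treat
$\C$. There, if $v$ is primitive and isotropic of positive rank, semistable
sheaves of class $v$ exist for every $h$ and $Q$. (They exist for general
$h$ by [Yo]. For arbitrary $h$ and $Q$ use [BM, Theorem 2.15] at the large
volume limit, together with closedness of semistability.) When all of them
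are stable, the moduli space is a K3 surface [Mu], [Yo].

Finally, distinct sheaves of the family are orthogonal, by stability, Serre
duality and $v^2=0$, and the Kodaira--Spencer map is bijective. By the usual
criterion the universal sheaf gives an equivalence over $\bar k$, hence
over $k$ (compare [LMS, Proposition 3.4.2]).
\end{proof}

We need a lift of the Weyl group $W$ of $\bar Y$, for a twisted K3 surface
$(Y,\beta)$. The classes of twisted line bundles on a $(-2)$-curve
$C\subset\bar Y$ form a torsor under $\Z e$. The stabilizer of $C$ in
$\Gamma$ acts on it through a finite group of translations, hence
trivially. So we can choose one such class $\delta_C$ for every $C$,
equivariantly. The $\delta_C$ have the same intersection numbers as the
curves, so their reflections satisfy the Coxeter relations of $W$. This
gives a $\Gamma$-equivariant homomorphism $w\mapsto\tilde w$ from $W$ to
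$O(\tH)$. Each $\tilde w$ fixes $e$, and is induced by a product of
spherical twists.

\step{2} Let $k=\bar k$. Let $N_0\subset\bar N$ be a sublattice of rank at
most $9$ containing $e$, and let $g\in\tO^+(N_0)$. Let
$\Psi:D(Y,\beta)\to D(X,\alpha)$ be an equivalence with $\Psi^H(e_Y)=ge$.
Then
$$
(\Psi^H)^{-1}g=\tilde w\circ F^H
$$
for a standard equivalence $F:D(X,\alpha)\to D(Y,\beta)$ and a unique
$w\in W$.

\begin{proof}
Put $\varphi=(\Psi^H)^{-1}g$. It sends $e$ to $e_Y$, and induces an isometry
$\psi$ on $H^2$ with $\psi(\Pic X)=\Pic Y$. By (a), $\psi$ preserves the
positive cones. So there is a unique $w$ such that $w^{-1}\psi$ preserves
the ample cones. Composing $\Psi$ with spherical twists, we assume $w=1$.
Take $u\in\bar N$ of rank $0$ with $h=c_1(u)$ ample.

Suppose that $\operatorname{char}k>0$. Since $c_1(e)=0$, the saturation $V$
of $c_1(N_0)+\Z h$ has rank at most $9$. Take $\mathcal X/R$ as in Step 0.
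Then $N_0$, $u$ and $gu\in u+N_0$ lift.

We lift $\Psi$ as in [LO1]. As $\Psi$ is an equivalence, the complexes
$\Psi(\mathcal O_y)$ define an open immersion $Y\to\mathcal M_k$. Their
class is $ge\in N_0$, so the completion of $\mathcal M$ along $Y$ is a
smooth formal lift of $Y$. Pair the universal complex with a complex on
$\mathcal X$ of class $gu$, and take the determinant of cohomology. This
line bundle has weight $\pm(gu,ge)=0$, so it descends to the formal lift.
Its class on $Y$ is $\pm\psi(h)$. The formal lift is therefore the
completion of a projective family $\mathcal Y/R$. By [HR, Theorem 1.2], the
formal map to $\mathcal M$ comes from a morphism $\mathcal Y\to\mathcal M$.
Pulling back the gerbe and the universal complex, we lift $\beta$ and the
kernel of $\Psi$. The lifted kernel gives an equivalence, by Nakayama's
lemma applied to the cones of the adjunction maps.

The generic fibres and these data are defined over a finitely generated
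field, which we embed in $\C$. If $\operatorname{char}k=0$, we do this with
$X$ and $Y$ themselves. Let $B,B'$ be rational B-fields for the two Brauer
classes. The classes in $N_0$ are algebraic on $X_\C$, so $g$ is an integral
Hodge isometry. Hence so is $\varphi$, by (a). Thus
$\psi:H^2(X_\C,\Z)\to H^2(Y_\C,\Z)$ is a Hodge isometry sending $h$ to an
ample class. The global Torelli theorem gives $\psi=f_*$ for an isomorphism
$f$. Identify the two surfaces by $f$. Then $\varphi=\exp(b)$ with $b$
integral, and $b+B-B'$ is of type $(1,1)$. So the Brauer classes agree.

By (c), $f$ extends over $R$. The Brauer classes agree on $\mathcal X$,
which is regular. This gives a standard equivalence $F$ over $R$. Now
$(F^H)^{-1}\varphi$ is an integral Hodge isometry of the form $\exp(b')$,
so $b'$ is the class of a line bundle. Absorb this line bundle into $F$,
and specialize.
\end{proof}

\step{3} The rule of Theorem 2.3 defines a bijection
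$FM^{tw}(X,\alpha)\to\mathcal A\backslash J^\circ$.

\begin{proof}
Let $\Phi$ and $\Phi'$ be equivalences over $k$ from $D(Y,\beta)$ and
$D(Y',\beta')$ to $D(X,\alpha)$. The vectors $v=\Phi^H(e_Y)$ and
$v'=\Phi'^H(e_{Y'})$ are regular, since point classes are.

Suppose that the two pairs are identified in $FM^{tw}$. A gerbe over $k$
has a trivialization over $\bar k$, unique up to isomorphism. So there is a
standard equivalence $F$ over $\bar k$ with $F^H$ equivariant. Then
$\Phi'F\Phi^{-1}$ shows that $v'\in\mathcal Av$. The map is therefore well
defined. It is surjective by Step 1.

Conversely, let $v'\in\mathcal Av$. Then some equivalence
$D(\bar Y,\beta)\to D(\bar Y',\beta')$ preserves $e$ and acts equivariantly
on $\tH$. By Step 2 with $g=1$, its action is $\tilde wF^H$. The uniqueness
of $w$ shows that $w$ is $\Gamma$-invariant, so $F^H$ is equivariant. By
(d), the underlying isomorphism $f$ is fixed by $\Gamma$. The Isom scheme is
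\'etale over $k$, since K3 surfaces have no vector fields. Hence $f$ is
defined over $k$.

Identify $Y$ with $Y'$. Then $F$ is the tensor product with a
$(\beta'-\beta)$-twisted line bundle $\mathcal L$ on $\bar Y$. For
$\sigma\in\Gamma$, the line bundle $\sigma\mathcal L\otimes\mathcal L^{-1}$
acts trivially on $\bar N$, so it is trivial. The twisted Picard scheme is
\'etale, since $H^1(\mathcal O_Y)=0$. Thus $\mathcal L$ is a $k$-point of
it. The $\mathbf G_m$-gerbe over this point gives a class in $\Br(k)$ which
pulls back to $\pm(\beta'-\beta)$.
\end{proof}

\step{4} The groups $\mathcal A$ and $O_G^+(N)$ have the same orbits on
$J^\circ$.

\begin{proof}
Let $v,v'\in J^\circ$ be stably equivalent. We must show that
$v'\in\mathcal Av$. By Step 1 we may replace $(X,\alpha)$ with a partner
and assume $v=e$. Take $N_0$ and $g$ as in Theorem 1.4. Step 1 gives an
equivalence $\Psi$ with $\Psi^H(e_Y)=v'=ge$. By Step 2,
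$g=\Psi^H\tilde wF^H$ is induced by an autoequivalence of
$D(\bar X,\alpha)$. It commutes with $\Gamma$, because $\Gamma$ fixes $N_0$
pointwise and $g$ is the identity on $N_0^\perp$. So $g\in\mathcal A$.
\end{proof}

\step{5} If $\alpha=0$, the orbits of type $0$ are exactly those of the
pairs $(Y,0)$ with $Y\in FM(X)$.

\begin{proof}
An untwisted partner has type $0$, since $\mathcal O_Y$ has rank $1$.
Conversely, let $v=(r,l,s)\in U\oplus S$ have type $0$. Thus $q(l)=rs$, and
$r$, $s$, $(l,S)$ generate $\Z$. The classes of complexes defined over $k$
form a subgroup $N'\subset N$ of some finite index $m$. For $\lambda\in S$
we have $\exp(\lambda)\in\mathcal A$ and
$$
\chi(\mathcal O_X,\exp(\lambda)v)=r+s+(l,\lambda)+rq(\lambda).
$$
Let $p$ divide $m$. If $p\nmid r$, then $\lambda\equiv-l/r$ makes this
number congruent to $r$ modulo $p$. If $p\mid r$, it is congruent to
$s+(l,\lambda)$, which is non-zero modulo $p$ for some $\lambda$. By the
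Chinese remainder theorem, we may replace $v$ within its orbit so that
$\chi(\mathcal O_X,v)$ is prime to $m$.

Now $(v,N')\supset(v,mN)=m\Z$, so $(v,N')=\Z$. The partner $(Y,\beta)$ of
Step 1 therefore carries a twisted complex of rank $1$ defined over $k$.
Its determinant trivializes $\beta$.
\end{proof}

This proves Theorems 2.3 and 2.2.

\begin{corollary}
Let $X$ be a K3 surface over any field, and $S=\Pic(\bar X)^\Gamma$.
\begin{itemize}
\item[1)] If $\rho\ge3$, then $FM(X)\cong E(S)/\theta(G)$. For
$G=\{\pm1\}$ this is the group
$$
\Big(\bigoplus_p\Delta_p/\Sigma_p(S)\Big)\Big/\langle(-1,1),(1,-1)\rangle .
$$
\item[2)] If $S=\langle2n\rangle$, then $|FM(X)|=2^{\omega(n)}/|G|$.
\end{itemize}
In particular, $|FM(X)|$ is a power of $2$ whenever $\rho\ne2$.
\end{corollary}

\begin{proof}
We have $FM(X)=\mathcal C(S)/G$, so Proposition 1.2 and the remark after it
apply. The spinor norm of $-1\in O(S_\Q)$ is negative, so
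$\theta(-1)=(1,-1)$ in $E(S)$.
\end{proof}

\section{Quadratic orders and Picard number two}

Let $L$ be hyperbolic of rank $2$. Put $D=-\det L$, and let $c$ be the
greatest common divisor of the values of $q$. Let $\mathcal O$ be the
quadratic order of discriminant $D$. It lies in $\Q\times\Q$ if $D$ is a
square. Let $\Cl(D)$ be its group of invertible ideals modulo principal
ideals. Define $\Cl^+(D)$ in the same way, using only generators of
positive norm. Their orders are $h(D)$ and $h^+(D)$.

\begin{theorem}
\begin{itemize}
\item[1)] If $c>1$, then $|\mathcal C(L)|=2^{\omega(c)-1}h^+(D)$.
\item[2)] If $c=1$, then $\mathcal C(L)$ is the quotient of $\Cl^+(D)$ by
the involution $\mathfrak b\mapsto\mathfrak a\mathfrak b^{-1}$, where
$\mathfrak a$ is an ideal class with norm form $-q$.
\end{itemize}
The same statements hold for $\mathcal C(L)/\{\pm1\}$, with $\Cl(D)$ in
place of $\Cl^+(D)$.
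\end{theorem}

\begin{proof}
The Clifford algebra of $L$ is $\mathcal O\oplus L$. Put $K=\mathcal O_\Q$.
Conjugation identifies $K^\times/\Q^\times$ with $SO(L_\Q)$, and the norm
with the spinor norm. The same holds locally and ad\`elically.

The group $\tO(L_p)\cap SO(L_p)$ is the image of $\mathcal O_p^\times$.
Indeed, the generators of $\tO(L_p)$ found in Appendix A come from
homogeneous units of the Clifford algebra. Conversely, let
$z\in\mathcal O_p^\times$ and $\xi\in L_p^*$. The identity
$ab\xi-\xi ab=(b,\xi)a-(a,\xi)b$ gives $z\xi-\xi z\in L_p$. Hence
$z\xi z^{-1}-\xi\in L_p\mathcal O_p=L_p$.

So the analogue of $\mathcal C(L)$ for $SO$ is $\Cl^+(D)$. By the same
generators, $\tO(L_p)$ contains an element of determinant $-1$ exactly when
$p\nmid c$. The group $O^+(L_\Q)$ always contains one, namely $s_{a_0}$ with
$q(a_0)<0$.

If $c>1$, the determinants at the primes dividing $c$ give a surjection
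$\mathcal C(L)\to\{\pm1\}^{\omega(c)}/\pm1$. The image of
$\mathcal O_p^\times$ is normal in $O(L\otimes\Q_p)$, so every fibre is a
copy of $\Cl^+(D)$.

If $c=1$, choose $a_p\in L_p$ with $q(a_p)$ a unit, for each $p$. Then
$\mathcal C(L)$ is the quotient of $\Cl^+(D)$ by
$(z_p)\mapsto(a_0z_pa_p)=(\bar z_p\,a_0a_p)$. Since $L_p=a_p\mathcal O_p$,
the id\`ele $(a_0a_p)$ defines the ideal $a_0L$. Its norm form is
$q(a_0)q/|q(a_0)|=-q$.

Dividing by $\pm1$ replaces $O^+(L_\Q)$ with $O(L_\Q)$, and so removes the
condition on the sign of the norm.
\end{proof}

\begin{corollary}
Let $X$ be a K3 surface over any field with $\rho=2$. Define $D$, $c$ and
$\mathfrak a$ from $S=\Pic(\bar X)^\Gamma$. If $G=\{\pm1\}$, then
$$
|FM(X)|=\begin{cases}
2^{\omega(c)-1}h(D)&\text{if }c>1,\\[2pt]
\frac12\big(h(D)+|\{\mathfrak b\in\Cl(D)\mid\mathfrak b^2=\mathfrak a\}|\big)
&\text{if }c=1.
\end{cases}
$$
For arbitrary $G$, the right hand side is an upper bound.
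\end{corollary}

If $D$ is prime, then $O(A_S)=\{\pm1\}$ and $h(D)$ is odd. So the value
$(h(D)+1)/2$ of [HLOY, Theorem 3.3] is correct over every field.

\section{Large Picard number and supersingular surfaces}

\begin{theorem}
\begin{itemize}
\item[1)] Let $X$ be a K3 surface over any field with $\rho\ge12$. If $X$
is not supersingular, then $FM(X)=\{X\}$.
\item[2)] There is a supersingular K3 surface $X$ over a field of
characteristic $17$ with $\rho=20$ and $|FM(X)|=2$.
\end{itemize}
\end{theorem}

\begin{proof}
1) For every $p$, the lattice $S\otimes\Z_p$ is primitive in
$H^2(\bar X,\Z_p(1))$, which is unimodular of rank at most $22$. For
$p=\operatorname{char}k$ we use flat cohomology, which is unimodular because
the height is finite. So $A_S$ is generated by $22-\rho\le\rho-2$ elements.
Hence $\Sigma_p(S)=\Delta_p$ for all $p$, and Corollary 2.4 applies.

2) Let $\Lambda$ be the supersingular K3 lattice of Artin invariant $10$ in
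characteristic $17$ [Og1]. It has signature $(1,21)$, and
$A_\Lambda\cong(\Z/17)^{20}$. The unimodular part of $\Lambda_{17}$ is an
anisotropic plane. Let $L$ be the lattice with $q=-(3s^2+2st+6t^2)$. It has
determinant $4\cdot17$, has no roots, and satisfies $2L_2^*=L_2$.

For $p\ne17$, $L_p$ embeds primitively in $U_p^{\oplus2}\subset\Lambda_p$.
At $17$ it embeds as an orthogonal summand of $\Lambda_{17}$. By strong
approximation there is a primitive embedding $L\subset\Lambda$ with the
latter property. Put $S=L^\perp$. The involution $\iota$ which is $-1$ on
$L$ and $1$ on $S$ preserves $\Lambda$. Since $L$ has no roots, $\iota$
preserves a Weyl chamber.

By [Og2], the fine moduli space of $\Lambda$-marked K3 surfaces is the space
of characteristic subspaces of $A_\Lambda$ equipped with an ample chamber.
The variety of characteristic subspaces is irreducible over $\mathbf F_{17}$,
and the generic subspace has stabilizer $\{\pm1\}$ in $O(A_\Lambda)$
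[Og1, \S\S3--4]. Let $K$ be its function field. Then $\iota$ acts
non-trivially on $K$, and acts compatibly on the universal surface over $K$
for our chamber. Galois descent gives a K3 surface $X$ over $k=K^\iota$
with $\Pic(\bar X)^\Gamma=S$.

For $p\ne17$ we have $\Sigma_p(S)=\Delta_p$. Write the unimodular part of
$S\otimes\Z_{17}$ as $q=ut^2$. The form $-3s^2+ut^2$ is anisotropic modulo
$17$, and $3$ is a non-residue. So $u$ and $-u$ are squares, and
$\Sigma_{17}(S)=\langle(-1,1)\rangle$. Thus $E(S)\cong\{\pm1\}$. This
isomorphism sends a spinor norm $(t_p)$ to the product of Hilbert symbols
$\prod_p(t_p,17)_p$.

Autoequivalences of $D(\bar X)$ preserve the integral crystalline
cohomology, hence the characteristic subspace. So $G$ acts by $\pm1$ on the
$17$-part of $A_S$. The spinor norm of $-1$ is $\det S$, which is $-17$ up
to squares, and $(-17,17)_{17}=1$. The $2$-part of $A_S$ contributes
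nothing, since $17$ is a square in $\Q_2$. Hence $\theta(G)=1$, and
$|FM(X)|=2$ by Corollary 2.4.
\end{proof}

Since $E(\Lambda)=1$, the two partners become isomorphic over $\bar k$.

\appendix
\section{Proofs of the results of \S1}

Let $L$ be a lattice over $\Z_p$, and let $a,b\in L$. If $q(a)$ is a unit,
then $s_a\in\tO(L)$. In the Clifford algebra we have
$(1+ab)(1+ba)=\nu(a,b)$. If $\nu=\nu(a,b)$ is a unit, conjugation by $1+ab$
is the isometry
$$
r_{a,b}(z)=z+\frac{(1+(a,b))(b,z)-q(b)(a,z)}{\nu}\,a
-\frac{(a,z)+q(a)(b,z)}{\nu}\,b .
$$
It lies in $\tO(L)$, and $\theta(r_{a,b})=(1,\nu)$. Suppose that
$\xi\in L^*$ satisfies $q(\xi-a)=q(\xi)$, i.e.\ $(a,\xi)=q(a)$. Whenever
these isometries are defined, substitution gives
\begin{equation}\label{eq:move}
s_a\xi=\xi-a,\qquad r_{a,b}\,\xi=\xi-a\quad\text{if }(b,\xi)=-1 .
\end{equation}

\begin{proof}[Proof of Proposition 1.2]
We show that the $s_a$ and $r_{a,b}$ generate $\tO(L_p)$. Let $g\ne1$ be in
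this group, and put $M=(1-g)L_p^*\subset L_p$. It is orthogonal to the
fixed space of $g$. It suffices to find a generator which fixes this space
and agrees with $g$ on one further vector.

If $q(a)$ is a unit for some $a=(1-g)\xi\in M$, take $s_a$. Otherwise let
$m$ be maximal with $M\subset p^mL_p$. Then $q(M)$ and $(M,M)$ lie in
$p^{m+1}\Z_p$. Choose a primitive $b\in L_p$ with $p^mb\in M$, and
$\xi\in L_p^*$ with $(b,\xi)=-1$. Then $g$ does not fix $\xi$. For
$a=(1-g)\xi$ we have $\nu(a,b)\equiv1$ mod $p$, and $r_{a,b}\,\xi=g\xi$ by
\eqref{eq:move}. This proves the first assertion.

Now let $L$ be indefinite of rank at least $3$. Then $\theta$ is surjective
over each $\Q_p$, and it maps $O^+(L_\Q)$ onto $\{\pm1\}\times\Q_{>0}$
modulo squares. By strong approximation, the rational points are dense in
the ad\`elic kernel of $\theta$ [OM, 91:6, 101:8, 104:4]. The remaining
assertions follow.
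\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Let $v$ be the fixed vector of type $x$, and let $v'\in J_x(N)$. Let
$\xi,\xi'$ be the corresponding primitive vectors of $N^*$, and put
$a=\xi-\xi'\in N$.

For every $p$, some element of $\tO(N_p)$ sends $\xi$ to $\xi'$. If $q(a)$
is a unit, use $s_a$. Otherwise choose $b\in N_p$ with $(b,\xi)=-1$ and
$(b,\xi')$ a unit. This is possible because $N/pN$ is not a union of two
hyperplanes. Then $\nu(a,b)\equiv-(b,\xi')$ mod $p$, and $r_{a,b}$ works.

Put $K=\tO(\widehat N)$, and let $P$ be the stabilizer of $v$ in the
orthogonal group. We have found $u\in K$ with $uv=v'$. By Witt's theorem
there is $\gamma\in O(N_\Q)$ with $\gamma v=v'$. Using a reflection in a
positive vector of $v^\perp$, we may take $\gamma\in O^+(N_\Q)$. Assign to
$v'$ the class of $\gamma^{-1}u$ in
\begin{equation}\label{eq:P}
P^+(\Q)\backslash P(\Ad)/(K\cap P(\Ad)).
\end{equation}
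This class depends only on the orbit of $v'$ under
$O^+(N_\Q)\cap K=\tO^+(N)$. It also determines the orbit. Indeed, if
$\gamma_1^{-1}u_1=\pi\gamma^{-1}u\kappa$ with $\pi\in P^+(\Q)$ and
$\kappa\in K\cap P(\Ad)$, then
$\gamma_1\pi\gamma^{-1}=u_1\kappa^{-1}u^{-1}$ lies in $\tO^+(N)$ and sends
$v'$ to $\gamma_1v$. The classes obtained are those of the elements of
$P(\Ad)\cap O^+(N_\Q)K$. By Proposition 1.2, these are the classes whose
$\theta$ is trivial in $E(N)$.

The map $P\to O(S_v\otimes\Q)$ is a split surjection, compatible with
$\theta$, whose kernel is a vector group. It sends $K\cap P(\Ad)$ into
$\tO(\widehat S_v)$, since $A_{S_v}=x^\perp/\langle x\rangle$. It sends it
onto this group, since the generators $s_a$ and $r_{a,b}$ are lifted by
lifting $a$ and $b$ to $v^\perp$. By strong approximation for the vector
group, \eqref{eq:P} is $\mathcal C(S_v)$. Because $u$ acts trivially on
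$A_N$, the class of $\gamma^{-1}u$ is $[S_{v'}]$. This proves the
bijection. Its equivariance follows from the naturality of $[S_{v'}]$.

1) The description of $F_x$ follows from Proposition 1.2. Suppose that $x$
is represented by primitive isotropic vectors $\xi_p\in N_p^*$. Fix a
non-zero rational isotropic vector $\xi_0$. Witt's theorem, and the local
argument above for almost all $p$, give $u\in O(N_\Ad)$ with
$u\xi_0=(\xi_p)$. As $\rho\ge3$, we can arrange $\theta(u)=1$ using the
stabilizer of $\xi_0$. Then $u\in K\gamma$ for a rational $\gamma$. The
vector $\gamma\xi_0$ is primitive in $N^*$ and has class $x$. The converse
is clear.

2) Here $E(N)=1$. If $\lambda\in S^*$ represents an isotropic class $x$,
then $\xi=(1,\lambda,q(\lambda))$ is primitive and isotropic in $N^*$. The
map $(r,l,s)\mapsto l-r\lambda$ identifies its lattice with $S+\Z\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
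We may assume $\rk N\ge10$. With $\xi,\xi'$ as above, choose $f,f'\in N$
with $(f,\xi)=(f',\xi')=1$. For a general choice, $v,v',f,f'$ lie in a
primitive non-degenerate sublattice $N_1$ of rank $4$. Put $S=S_v$, and let
$S_1\subset S$ be the image of $v^\perp\cap N_1$. It is non-degenerate of
rank $2$. Thus $\Sigma_p(S_1)=\Delta_p$ for $p\nmid\det S_1$.

For each of the finitely many other primes, choose an $\mathbf F_2$-basis
of $\Sigma_p(S)$ among the generators \eqref{eq:gens}. It has at most three
elements, and at most two of them have first entry $1$. So it involves at
most five vectors of $S\otimes\Z_p$. Approximate these, for all such $p$ at
once, by $b_1,\dots,b_5\in S$. Adding to $b_1$ a large and sufficiently
divisible multiple of a positive vector, we arrange $q(b_1)>0$.

Let $N_0$ be a primitive subgroup of rank $9$ containing $N_1$ and lifts of
the $b_i$ to $v^\perp$. Let $S_0\subset S$ be the image of
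$v^\perp\cap N_0$. It contains a positive vector, so it is hyperbolic of
rank $7$. Hence $N_0$ has signature $(2,7)$. By construction,
$\Sigma_p(S_0)=\Sigma_p(S)$ for every $p$. Proposition 1.2 gives
$$
\mathcal C(S_0)=E(S_0)=E(S)=\mathcal C(S).
$$

Since $f,f',\xi-\xi'\in N_0$, the vectors $v$ and $v'$ have the same type
in $N_0$. Choose $\gamma$ and $u$ for $N_0$ as in the preceding proof.
Extended by the identity, they also serve for $N$. As $v$ and $v'$ are
stably equivalent in $N$, the element $\theta(\gamma^{-1}u)$ is trivial in
$E(S)$. It is then trivial in $E(S_0)$. By Theorem 1.3, $v$ and $v'$ are
stably equivalent in $N_0$.
\end{proof}

\section{The group $G$ in characteristic zero}

Let $\operatorname{char}k=0$. Replacing $k$ with the algebraic closure in
$k$ of a finitely generated field of definition does not change the image
of $\Gamma$ in $O(\tH)$. So we may assume $\bar k\subset\C$. Let $T$ be the
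complement of $N$ in the integral twisted Mukai lattice of $X_\C$. Then
$O(A_T)=O(A_N)$, and $\Gamma$ acts on $T\otimes\Q_\ell$. If $\alpha=0$,
then $T$ is the complement of $\Pic(\bar X)^\Gamma$ in $H^2(X_\C,\Z)$.

\begin{proposition}
The group $G$ consists of the elements of $O(A_N)$ which are induced both
by an element of $O^+(N)$ and by a Hodge isometry of $T$ commuting with
$\Gamma$. If $\alpha=0$, the first condition is automatic.
\end{proposition}

\begin{proof}
An equivalence over $\C$ specializes to one over $\bar k$ with the same
action on cohomology. By (a), $\mathcal A$ therefore consists of the
restrictions of the orientation preserving Hodge isometries of the twisted
Mukai lattice which commute with $\Gamma$. Such an isometry preserves $N$
and $T$. Conversely, isometries of $N$ and $T$ glue exactly when they agree
on the discriminant forms [Ni]. Hodge isometries of $T$ preserve its
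orientation, so the first assertion follows.

If $N=U\oplus S$, then $O(N)\to O(A_N)$ is onto [Ni, Theorem 1.14.2], and
$-1_U\oplus1_S$ lies in the kernel and reverses the orientation. This gives
the second assertion.
\end{proof}

For $k=\C$ and $\alpha=0$, the Counting Formula 2.2 thus gives back
[HLOY, Theorem 2.3] and [Ma1, Theorem 1.1].

\end{document}
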